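# Isotonic propensity score matching without outcome smoothness: a sharp threshold, and efficiency in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Qin proved that matching on the isotonic estimate of a monotone propensity score is efficient for a scalar covariate, assuming strict overlap, a smooth propensity score and a Lipschitz outcome regression. For vector covariates they also require the outcome and the treatment to depend on the same index. We determine how much smoothness their estimator needs. If the regression has smoothness $\alpha$ and the quantile function of the propensity score has smoothness $1+s$, the estimator is efficient when $\alpha+s>1/2$ and can fail to be root-$n$ consistent when $\alpha+s<1/2$. For $s>1/2$ the regression needs only a moment condition. Strict overlap is never needed. We then give a tuning-free corrected matching estimator that is efficient in the monotone single-index model with no structural assumption on the regression.

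## 1. Setting and previous results

We observe i.i.d. copies of $(X,D,Y)$, where $D\in\{0,1\}$, $Y=Y(D)$ and $D\perp(Y(0),Y(1))\mid X$. Put
$$\pi(x)=P(D=1\mid X=x),\quad \mu(x)=E[Y(1)\mid X=x],\quad v(x)=\operatorname{Var}(Y(1)\mid X=x).$$
An estimator of $\theta=EY(1)$ is *efficient* if it equals $\theta+\mathbb P_n\psi+o_P(n^{-1/2})$, where
$$\psi=\mu(X)-\theta+D\{Y-\mu(X)\}/\pi(X).$$
It is then asymptotically normal with variance $\operatorname{Var}\mu(X)+E[v/\pi]$. This is the semiparametric bound, whatever is known about $\pi$ [8].

For scalar $X$ and nondecreasing $\pi$, sort the sample by $X$ and let $\hat p$ be the isotonic regression of $(D_1,\dots,D_n)$. The Liu–Qin estimator matches units within the level sets of $\hat p$:
$$\hat\theta=\frac1n\sum_i W_iY_i,\qquad W_i=D_i/\hat p_i\quad(0/0=0).$$

The best previous results that I know of are these.

* **Liu and Qin** [12, Theorems 1–2] prove efficiency when $\pi$ is bounded away from 0 and 1, $\pi'$ is continuous and bounded away from 0 and $\infty$, and $\mu$ is Lipschitz. When $\pi(x)=G(\beta^\top x)$, their estimator is efficient if $\mu$ is a function of $\beta^\top x$, but not in general [12, Theorems 3–6].
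* **Xu and Otsu** [19] prove efficiency and bootstrap validity for a boundary-modified version, also under strict overlap and smooth regressions.
* **Van der Laan, Lin, Carone and Luedtke** [17] combine isotonic weights with an outcome estimate. They assume strict overlap, bounded outcomes and an outcome error $o_P(n^{-1/6})$. Van der Laan, Luedtke and Carone [18] allow arbitrarily slow outcome estimates, for bounded outcomes, under a partial orthogonality condition on the fitted nuisance functions. Both papers allow propensity models more general than ours.
* **Nearest-neighbour matching** reaches the bound with a diverging number of matches, together with a bias correction [11] or a sufficient score [9]. The smoothing-parameter-free estimator of Holzmann and Meister [10] is root-$n$ consistent for regressions of Hölder smoothness at least $d/2$.

Two results outside causal inference are closely related. Söhl [15] proves plug-in efficiency of the Grenander estimator for test functions of Hölder smoothness above $1/2$. Dai, Song, Barber and Raskutti [6] determine the pointwise bias of isotonic regression, away from the boundary and with slopes and variances bounded below.

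## 2. New results

For $0<\alpha\le1$ and a function on an interval, or a finite sequence, define
$$[h]_\alpha=\sup_{x_0<\dots<x_k}\Big(\sum_j|h(x_j)-h(x_{j-1})|^{1/\alpha}\Big)^{\alpha}.$$
Let $\mathcal V_\alpha=\{h:[h]_\alpha<\infty\}$. This class contains all functions of bounded variation and all $\alpha$-Hölder functions on bounded intervals.

Let $Q$ be the quantile function of $\pi(X)$, and write $\langle u\rangle=\min(u,1-u)$. For $0<s\le1$ we use the following condition.

**(R$_s$)** $Q\in C^1(0,1)$, $Q'>0$, and for some $L$ we have $Q'(1/2)\ge1/L$ and
$$|\log Q'(u')-\log Q'(u)|\le L\big(|u'-u|/\langle u\rangle\big)^s\quad\text{whenever }|u'-u|\le\langle u\rangle/2.$$

This holds if $X$ has a positive $C^s$ density on a compact interval and $\pi\in C^{1+s}$ with $\pi'>0$. It allows $\pi$ to approach 0 and 1. For $s=1$ it is essentially the Csörgő–Révész condition of quantile process theory.

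**Theorem 1.** Let $X$ be scalar, let $\pi$ be nondecreasing, and let $\pi(X)$ have a continuous distribution. Assume $E[(1+v)/\pi]<\infty$. Then $\hat\theta$ is efficient in each of the following cases, where $\epsilon>0$ is arbitrary.

* (a) $\mu\in\mathcal V_\alpha$ for some $\alpha>1/2$.
* (b) (R$_s$) holds, $\mu\in\mathcal V_\alpha$, $\alpha+s>1/2$, and $E\pi^{-1-\epsilon}<\infty$.
* (c) (R$_s$) holds with $s>1/2$, and $E(\mu^2/\pi)^{1+\epsilon}<\infty$.

Part (a) already contains the scalar theorem of [12]. It allows jumps in both $\pi$ and $\mu$. When $v$ is bounded below, its moment condition says exactly that the efficiency bound is finite. In (c), $\mu$ may be discontinuous everywhere.

**Theorem 2 (sharpness).** Let $\alpha,s>0$ with $\alpha+s<1/2$, and let $X$ be uniform on $[0,1]$. There are $\mu\in C^\alpha$ and $\pi\in C^{1+s}$, with $0.2\le\pi\le0.8$ and $0.45\le\pi'\le0.55$, such that for $Y(1)=\mu(X)$,
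$$\sqrt n\,|\hat\theta-\theta|\to\infty\quad\text{in probability along a subsequence.}$$

The critical line $\alpha+s=1/2$ is not decided here.

Now let $X\in\mathbb R^d$ and $\pi(x)=G(\beta^\top x)$, with $G$ unknown and strictly increasing. The estimator of [12] is inefficient in general, so it has to be modified. Split the sample into halves.

1. On one half compute $\hat\beta$ and the *harmonic match*
$$\hat\mu(x)=\sum_j j^{-1}Y_{(j)}(x)\Big/\sum_j j^{-1}.$$
Here $Y_{(j)}(x)$ is the outcome of the $j$th nearest treated unit to $x$. The sums run over all treated units in that half, and tied units share their weights equally. Put $\hat\mu=0$ if there are none.
2. On the other half, sort by $\hat\beta^\top X_i$, compute the isotonic weights $W_i$, and average $\hat\mu(X_i)+W_i\{Y_i-\hat\mu(X_i)\}$.
3. Exchange the halves and average the two results. Call this $\hat\theta^+$.

There is no bandwidth, number of matches or trimming level. If $\hat\beta$ uses only $(X,D)$, then $\hat\theta^+$ is a weighted sum of outcomes whose weights do not depend on the outcomes. The form of the correction is that of Abadie and Imbens [1], with cross-fitting. The harmonic weights are a rank analogue of the Hilbert kernel [7].

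**Theorem 3.** Put $\pi_\gamma=G(\gamma^\top X)$. Assume $\hat\beta-\beta=O_P(n^{-1/2})$, as in [12]. Assume also, uniformly over $\gamma$ near $\beta$:

* (M1) The quantile function of $\pi_\gamma$ satisfies (R$_s$), with fixed $L$ and $s>1/2$.
* (M2) $E[(\pi_\gamma-\pi)^2/\{\pi_\gamma(1-\pi_\gamma)\}]\le C|\gamma-\beta|^2$.
* (M3) $E|Y(1)|^k<\infty$ and $E\pi_\gamma^{-a}\le C$, for some $k>2$ and $a>(k+2)/(k-2)$.

Then $\hat\theta^+$ is efficient.

If $E|Y(1)|^k<\infty$ for some $k>2$, then (M1)–(M3) hold in both of the following cases.

* (E1) $X$ has a Lipschitz density bounded away from zero on a convex body. Near the range of $\beta^\top X$, $G$ is $C^2$ with $G'>0$ and $0<G<1$.
* (E2) $X$ is nondegenerate Gaussian and $G$ is logistic. This is the main simulation design of [12], and it violates strict overlap.

**Treatment effects.** Suppose the hypotheses also hold for the control arm, that is, with $1-D$, $1-\pi$, $Y(0)$ and the order reversed. We then get an efficient estimator $\hat\theta_0$ of $EY(0)$, and hence of the average treatment effect. The weighting form of Liu and Qin's estimator of the effect on the treated equals $(\bar Y-\hat\theta_0)/\bar D$. By the delta method, it attains Hahn's bound for an unknown propensity score, as in [12].

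## 3. Tools

In Sections 3–5, $X$ may take values in any space unless it is stated to be scalar. The variable $\pi(X)$ has a continuous distribution, and units are sorted by it. Thus $p_i=\pi(X_i)=Q(U_i)$, where $U_1<\dots<U_n$ are uniform order statistics. In Theorem 1 this is almost surely the order of the $X_i$.

We call $(X_i)$ the *design* and write $E_X$ for expectation given it. Put
$$\xi_i=D_i-p_i,\quad \sigma_i^2=p_i(1-p_i),\quad d_i=\min(i,n+1-i),\quad\lambda=(\log n)^2.$$
We write $a\preceq b$ for $a\le C(\log n)^Cb$. An event is *overwhelming* if its complement has conditional probability $O(n^{-A})$ for every $A$. Throughout, $n$ is large.

Let $\Pi$ denote isotonic regression, and let $\bar y_J$ be the mean of $y$ over $J$. A *block* is a maximal interval on which $\Pi y$ is constant. The following facts are standard [4, 6].

* **(I1)** $(\Pi y)_i=\max_{a\le i}\min_{b\ge i}\bar y_{[a,b]}=\min_{b\ge i}\max_{a\le i}\bar y_{[a,b]}$. On a block $[a,b]$ the fit is $\bar y_{[a,b]}$, and $\bar y_{[a',b]}\le\bar y_{[a,b]}\le\bar y_{[a,b']}$ for all $a'\le b$ and $b'\ge a$.
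* **(I2)** The partial sums of $\Pi y$ form the greatest convex minorant of those of $y$. So if the partial sums of $y-y'$ are bounded by $\delta$, so are those of $\Pi y-\Pi y'$. The map $\Pi$ is a Euclidean contraction, and its Jacobian is almost everywhere the block-averaging matrix.
* **(I3)** Let $y_J$ be the restriction of $y$ to an interval $J$. Every jump of $\Pi y$ inside $J$ is a jump of $\Pi(y_J)$. Every block of $\Pi y$ contained in $J$ is a block of $\Pi(y_J)$.

On a block of $\Pi y$, the difference $\Pi y'-\Pi y$ is monotone and so changes sign at most once. With $\delta$ as in (I2), every interval $I$ therefore satisfies
$$\sum_{i\in I}|(\Pi y'-\Pi y)_i|\le4\delta\cdot\#\{\text{blocks of }\Pi y\text{ meeting }I\}.\tag{1}$$

Besides textbook inequalities, we use four published theorems.

* **Young** [20]. If $\alpha+\alpha'>1$, then $|\sum_i h_i(S_i-S_{i-1})|\le C(\|h\|_\infty+[h]_\alpha)[S]_{\alpha'}$.
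* **Lépingle** [13]. If $M$ is a martingale and $\alpha'<1/2$, then $E[M]_{\alpha'}^2\le C\,EM_n^2$.
* **Sakhanenko** [14]. Independent centred variables with $|\xi_i|\le1$ can be coupled with independent centred Gaussians $\eta_i$ of the same variances so that $E\exp(c\max_k|\sum_{i\le k}(\xi_i-\eta_i)|)\le1+n$. Here $c>0$ is absolute.
* **Stone** [16]. Let $c_{m1}\ge\dots\ge c_{mm}\ge0$ sum to one, with $c_{m1}\to0$ and $\sum_{j>\epsilon m}c_{mj}\to0$ for all $\epsilon>0$. Then nearest-neighbour regression with these weights satisfies $E|\hat\mu(X)-\mu(X)|^k\to0$, for every law with $E|Y|^k<\infty$, $k\ge1$.

Let $y_i=p_i+\sigma_iZ_i$ with $Z_i$ independent standard normals, and let $\tilde p=\Pi y$.

**Lemma 4.**

(i) $E_XW_i^k\le Cp_i^{1-k}$ for $k=1,2,4$.

(ii) With overwhelming probability, for all $i$ and $1\le m\le d_i$,
$$\max(|\hat p_i-p_i|,|\tilde p_i-p_i|)\le2(p_{i+m-1}-p_{i-m+1})+\frac{\lambda\sigma_i}{\sqrt m}+\frac{2\lambda^2}{m}.$$
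In particular, $n^{-1}\sum_i|\hat p_i-p_i|\preceq n^{-1/4}$.

*Proof.* (i) Condition on $D_i=1$. Bound the $D_j$, $j>i$, from below by an infinite i.i.d. Bernoulli$(p_i)$ sequence, whose waiting times between successes are $T_1,T_2,\dots$. By (I1), $\hat p_i\ge\min_{b\ge i}\bar D_{[i,b]}$. Hence $W_i\le\sup_l(T_1+\dots+T_l)/l$. By Doob's inequality for reverse martingales, this supremum has $L^4$ norm at most $C/p_i$. Since $W_i=0$ when $D_i=0$, the claim follows.

(ii) By Bernstein's inequality, with overwhelming probability all intervals $J$ satisfy $|\sum_J\xi_j|\le\lambda\{(\sum_J\sigma_j^2)^{1/2}+1\}$. By concavity, the mean of $\sigma_j^2$ over $J$ is at most $\sigma_i^2+|\bar p_J-p_i|$. So for $|J|\ge m$,
$$|\bar D_J-\bar p_J|\le|\bar p_J-p_i|+\lambda\sigma_i/\sqrt m+2\lambda^2/m.$$
Apply (I1) with $b=i+m-1$ for the upper bound and with $a=i-m+1$ for the lower bound. The Gaussian case is identical. For the last claim take $m=\lceil\sqrt n\rceil$, and bound the terms with $d_i<m$ by 1. ∎

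## 4. Reduction to balance, and proof of Theorem 1(a)

Define the imbalance of a function $h$ by
$$R_n(h)=n^{-1/2}\sum_i(W_i-1)h(X_i).$$
Then
$$\sqrt n(\hat\theta-\theta-\mathbb P_n\psi)=R_n(\mu)+n^{-1/2}\sum_i(W_i-D_i/p_i)\{Y_i-\mu(X_i)\}.\tag{2}$$

**Lemma 5.** The last term of (2) is $o_P(1)$ along any sequence of laws under which $(1+v)/\pi$ is uniformly integrable.

*Proof.* Given all $(X_i,D_i)$, the term is centred with variance $n^{-1}\sum_i(W_i-D_i/p_i)^2v(X_i)$. By Lemma 4(i), the units with $(1+v)/\pi>A$ contribute an expectation that tends to zero uniformly as $A\to\infty$. The other units contribute at most
$$A^3n^{-1}\sum_{i:\,p_i\ge1/A}W_i^2(\hat p_i-p_i)^2.$$
For fixed $A$ this is $o_P(1)$, by Cauchy–Schwarz and both parts of Lemma 4. ∎

So Theorem 1 reduces to showing $R_n(\mu)=o_P(1)$. For part (a) we compare the weights pathwise with the true inverse probability weights. Put
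$$S_k=\sum_{i\le k}(W_i-1),\qquad M_k=\sum_{i\le k}(D_i/p_i-1).$$
For a block $A=[a,b]$ of $\hat p$, let $\omega_A$ be the oscillation of $M$ on $[a-1,b]$.

**Lemma 6.** We have $\max_k|S_k|\le3\max_A\omega_A$, and $[S]_{\alpha'}\le8[M]_{\alpha'}$ for all $0<\alpha'\le1$.

*Proof.* Only the first block can have fitted value zero, and then $S=M$ on it. Consider a block $A=[a,b]$ with positive fitted value. By (I1), $S_b=S_{a-1}$ and $S_k\ge S_{a-1}$ on $A$. Set
$$T_k=(S_k-S_{a-1})-(M_k-M_{a-1}).$$
Its increments $D_i(1/\hat p_a-1/p_i)$ are first nonpositive and then nonnegative. Also $T_{a-1}=0$, $T_k\ge-\omega_A$ and $|T_b|\le\omega_A$. So $|T_k|\le\omega_A$, and $T$ has total variation at most $3\omega_A$.

This proves the first claim. It also gives $[S]_{\alpha'}\le4[M]_{\alpha'}$ on each interval $[a-1,b]$. An increment of $S$ across several blocks is a sum of two within-block increments, because the intermediate blocks contribute zero. Summing $(1/\alpha')$th powers over the blocks gives the second claim. ∎

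*Proof of Theorem 1(a).* Given the design, $M$ is a martingale, and $EM_n^2\le nE\pi^{-1}$. Lemma 6 and Lépingle's inequality give $[S]_{\alpha'}=O_P(\sqrt n)$ for every $\alpha'<1/2$.

The longest block has length $o_P(n)$. Indeed, let $l=\lceil\epsilon n\rceil$. A block of length at least $2l$ forces $\sum_i|\hat p_i-p_i|\ge l\min_i(p_{i+l}-p_i)$. This minimum is bounded away from zero in probability, by Glivenko–Cantelli and continuity of the law of $\pi(X)$. By Lemma 4(ii), such a block therefore has probability tending to zero.

Now $n^{-1/2}M_k$ is the empirical process of the class $\{(D/\pi-1)1(U\le t):0\le t\le 1\}$, evaluated at $t=U_k$. This is a VC class with a square-integrable envelope. Asymptotic equicontinuity gives $\max_A\omega_A=o_P(\sqrt n)$.

Choose $1-\alpha<\alpha''<\alpha'<1/2$. Then
$$[S]_{\alpha''}\le[S]_{\alpha'}^{\alpha''/\alpha'}\,(2\max_k|S_k|)^{1-\alpha''/\alpha'}=o_P(\sqrt n).$$
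Young's inequality gives $R_n(h)=o_P(1)$ for every $h\in\mathcal V_\alpha$. ∎

## 5. A balance inequality for arbitrary functions

**Proposition 7.** Assume (R$_s$) and let $r>2$. There is a linear functional $\mathcal B_n$, determined by $Q$ and the design, such that for all measurable $h$ and all $t>0$,
$$P\big(|R_n(h)+\mathcal B_n(h)|>t\big)\le Ct^{-1}\|h/\sqrt\pi\|_{L^r}+\epsilon_n.\tag{3}$$
Here $C$ and the sequence $\epsilon_n\to0$ depend only on $(L,s,r)$. Moreover:

(i) If $s>1/2$, then $E|\mathcal B_n(h)|\le\epsilon_n\|h/\sqrt\pi\|_{L^r}$.

(ii) If $X$ is scalar, $\pi$ is nondecreasing, $E\pi^{-r/2}<\infty$, $h\in\mathcal V_\alpha$ and $\alpha+s>1/2$, then $\mathcal B_n(h)=o_P(1)$.

The use of Gaussian coupling, localization and reflection in Steps 4–6 follows Dai et al. [6]. The block count by Stein's identity in Step 4 is an idea of Meyer and Woodroofe [5].

*Proof.* Put $U_0=0$ and $U_{n+1}=1$. By binomial tail bounds, with probability tending to one,
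$$|U_j-U_i-(j-i)/n|\le\lambda\sqrt{j-i}/n\qquad(0\le i<j\le n+1).\tag{4}$$
Set $\mathcal B_n=0$ when (4) fails, and fix a design satisfying (4). Write
$$h_i=h(X_i),\quad g_i=h_i/\sqrt{p_i},\quad \|g\|_I^2=\sum_{i\in I}g_i^2,\quad \|g\|_{n,r}^r=n^{-1}\sum_i|g_i|^r.$$

**Step 1: dyadic pieces.** For $B=1,2,4,\dots$, a *piece* $I$ of scale $B$ is the set $\{i:B\le d_i<2B\}$ intersected with either $\{i\le n/2\}$ or $\{i>n/2\}$. If $B\le\lambda^3$, put $\rho=1$.

If $B>\lambda^3$, let $I^*$ be the set of indices within $B/2$ of $I$. Put $q_i=Q'(U_i)$, and let $p,\sigma,q$ denote $p_i,\sigma_i,q_i$ at the first index of $I$. Define
$$V=qB/n,\qquad \rho=\max\{1,(BV^2/\sigma^2)^{1/3}\}.$$
Roughly, $V$ is the rise of the propensity score over the piece and $\rho$ is the number of blocks in it.

Integrating $Q'$ on either side of $u$ and using (R$_s$) gives $\langle u\rangle Q'(u)\le C\min\{Q(u),1-Q(u)\}$. By (4), $\langle U_j\rangle\asymp B/n$ on $I^*$. Hence, for $i,j\in I^*$,
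$$\begin{gathered}p_j\asymp p,\quad\sigma_j\asymp\sigma,\quad q_j\asymp q,\quad V\le C\sigma^2,\quad \rho^3\le\max(1,CB\sigma^2),\\ |p_j-p_i|\preceq V|j-i|/B,\qquad |q_j-q_i|\preceq q\,(|j-i|/B)^s.\end{gathered}\tag{5}$$
If $|j-i|\ge4\lambda^2$, then in fact $|p_j-p_i|\asymp V|j-i|/B$.

Put $\Lambda_I=B^{1/2-1/r}n^{1/r}$. Hölder's inequality gives $\|g\|_I\le\Lambda_I\|g\|_{n,r}$. Iterating (R$_s$) from $u=1/2$ gives $q\ge c(B/n)^C$. So for some $c_0>0$, every piece has $B\le n^{1-c_0}$ or $\rho\ge n^{c_0}$. Consequently, for each $c>0$ there is $c'>0$ with
$$\sum_I\Lambda_I\le C\sqrt n,\qquad\sum_I\rho^{-c}\Lambda_I\le Cn^{1/2-c'}.\tag{6}$$

Call a term attached to $I$ *negligible* if its conditional absolute mean, restricted to an overwhelming event, is $\preceq\rho^{-c}\Lambda_I\|g\|_{n,r}$ for a fixed $c>0$. By (6), these bounds sum to $o(\sqrt n)\|g\|_{n,r}$.

**Step 2: pieces with $\rho\le\lambda^3$ are negligible.** If $B\le\lambda^3$ or $Bp\le1$, then $\rho\le C$, and Lemma 4(i) gives
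$$E_X\sum_I|W_i-1||h_i|\le C\Big(\sum_Ip_i\Big)^{1/2}\|g\|_I\preceq\|g\|_I.$$

On every other piece, $\rho^3\le CBp$. Put $m=\lceil B/(4\rho)\rceil$ and note that $V/\rho\le\sigma\sqrt{\rho/B}$. Lemma 4(ii) gives, with overwhelming probability,
$$|\hat p_i-p_i|+|\tilde p_i-p_i|\preceq w:=\sqrt{p\rho/B}\le Cp/\rho\qquad(i\in I).\tag{7}$$
Let $e_i=\hat p_i/p_i-1$. Then $W_i-1=\xi_i/p_i-W_ie_i$. So the restricted absolute mean of $\sum_I(W_i-1)h_i$ is
$$\preceq\|g\|_I+(w/p)\sqrt{Bp}\,\|g\|_I=(1+\sqrt\rho)\|g\|_I.$$
This is negligible when $\rho\le\lambda^3$.

Call the remaining pieces *thick*. On a thick piece,
$$V/\rho=\sigma\sqrt{\rho/B},\qquad B\sigma^2\ge c\rho^3,\qquad p\ge\sigma^2\ge1/n.$$
Divide each thick piece into at most $C\rho$ consecutive *cells* of length at most $m$. The Gaussian quantities below have polynomially bounded second moments, so exceptional events contribute only $O(n^{-A})$ to their means.

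**Step 3: linearization.** Using $W_i=D_i/p_i-W_ie_i$ twice gives
$$W_i-1=(D_i-\hat p_i)/p_i-\xi_ie_i/p_i+W_ie_i^2.$$
Multiply by $h_i$ and sum over a thick piece. By (7) and Lemma 4(i), the last term has restricted absolute mean
$$\preceq(w/p)^2\sqrt{Bp}\,\|g\|_I\le C\rho^{-1/2}\|g\|_I.$$

The middle term gives $-\sum_I(\hat p_i-p_i)\xi_ih_i/p_i^2$. On each cell $J$, both $\hat p_i$ and $p_i$ are monotone. By (5) and (7), their difference has supremum and total variation $\preceq w$. By Doob's inequality, the largest absolute partial sum of $\xi_ih_i/p_i^2$ on $J$ has mean at most $C\|g\|_J/p$. Summation by parts therefore gives the bound
$$\preceq(w/p)\sum_J\|g\|_J\le C\rho^{-1/2}\|g\|_I.$$
Both terms are negligible.

**Step 4: Gaussian replacement.** Let $K_I$ be the number of blocks of $\tilde p$ meeting the thick piece $I$. We claim that
$$E_XK_I\preceq\rho.\tag{8}$$
By (I3), it suffices to show that on each cell $J$ the expected number of blocks of $\Pi(y_J)$ is $\preceq1$.

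Put $a=(p_j-p_{\min J})_{j\in J}$, $\eta=(\sigma_jZ_j)_{j\in J}$ and $z=\Pi(a+\eta)$. Then $\|a\|^2\preceq m(V/\rho)^2\le C\sigma^2$. By (I1), a coordinate of $\Pi\eta$ at distance $l-1$ from the nearer end of $J$ has absolute value at most
$$l^{-1/2}\max_{J'\subset J}|J'|^{1/2}|\bar\eta_{J'}|,$$
where $J'$ runs over intervals. Hence $E_X\|\Pi\eta\|^2\preceq\sigma^2$, and contraction gives $E_X\|z\|^2\preceq\sigma^2$.

Let $\ell_j$ be the length of the block of $z$ containing $j$. Gaussian integration by parts and the identity $\langle z,a+\eta\rangle=\|z\|^2$ give
$$E_X\sum_J\sigma_j^2/\ell_j=E_X\langle z,\eta\rangle=E_X\langle z,z-a\rangle\preceq\sigma^2.$$
Since $\sum_J1/\ell_j$ is the number of blocks, (8) follows.

By Sakhanenko's theorem we may couple $D$ and $y$ so that, with overwhelming probability, their partial sums differ by at most $\lambda$. By (I2), the partial sums of $\Delta=\hat p-\tilde p$ obey the same bound. On $I$, the supremum and total variation of $\Delta$ are $\preceq V+w\le Cp$. Summation by parts gives $\sum_I\Delta_i^2\preceq p$.

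By (1) and (8), $\sum_I|\Delta_i|$ has mean $\preceq\rho\le C\sqrt{pB/\rho}$. Hölder's inequality gives
$$\sum_I\frac{|\Delta_ih_i|}{p_i}\le C\Big(\sum_I\frac{|\Delta_i|}{\sqrt p}\Big)^{1-2/r}\Big(\sum_I\frac{\Delta_i^2}{p}\Big)^{1/r}n^{1/r}\|g\|_{n,r}.$$
By Jensen's inequality this is negligible, with $c=1/2-1/r$.

Let $\mathcal T$ be the union of the thick pieces, and define
$$\zeta_i=E_X\tilde p_i-p_i,\qquad \mathcal B_n(h)=n^{-1/2}\sum_{i\in\mathcal T}\zeta_ih_i/p_i.\tag{9}$$
We have shown that, up to negligible terms,
$$\sqrt n\{R_n(h)+\mathcal B_n(h)\}=\sum_{i\in\mathcal T}\{\xi_i-(\tilde p_i-E_X\tilde p_i)\}h_i/p_i.\tag{10}$$

**Step 5: localization and variance.** On a thick piece we have $m\ge c\rho^2$ and $1/m\le CV/\rho^2$. So Lemma 4(ii) gives $|\tilde p_j-p_j|\le C\lambda V/\rho$ for all $j$ within $B/4$ of $I$, with overwhelming probability.

Put $N=\lceil\lambda^2B/\rho\rceil$, so that $N=o(B)$. For $i$ in or adjacent to $I$, we have $|p_{i\pm N}-p_i|\ge c\lambda^2V/\rho$. Hence $\tilde p_{i-N}<\tilde p_i<\tilde p_{i+N}$. Thus, with overwhelming probability,
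$$\text{the block of $\tilde p$ containing $i$ lies in }J_i=[i-N,i+N]\subset I^*.\tag{11}$$

Let $\phi_i=1(i\in I)h_i/p_i$. The gradient of $\sum_i\tilde p_i\phi_i$ with respect to $Z$ is $\operatorname{diag}(\sigma_j)A\phi$, where $A$ is the block-averaging matrix. On the event (11), $A\phi$ is supported in $I^*$, so the squared norm of the gradient is at most $C\sigma^2\|\phi\|^2\le C\|g\|_I^2$. It is always at most $Cn\|g\|_I^2$.

The Gaussian Poincaré inequality now bounds the variance of $\sum_i\tilde p_i\phi_i$ by $C\|g\|_I^2$. The variance of $\sum_i\xi_i\phi_i$ is at most $\|g\|_I^2$. By (6), the right side of (10) has absolute mean at most $C\sqrt n\|g\|_{n,r}$. Markov's inequality and $E\|g\|_{n,r}\le\|h/\sqrt\pi\|_{L^r}$ prove (3).

**Step 6: reflection, and proof of (i).** On $J_i$, compare $y$ with the linear model
$$y^{(i)}_j=p_i+q_i(j-i)/n+\sigma_iZ_j.$$
By (4) and (R$_s$), the means of $y_j$ and $y_j^{(i)}$ differ by $\preceq(V/\rho)(\rho^{-s}+N^{-1/2})$, and $N^{-1/2}\le C/\rho$. Also $|\sigma_j-\sigma_i|\le C|p_j-p_i|/\sigma\preceq\sigma/\rho$. So, with overwhelming probability, all intervals $J\subset J_i$ satisfy
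$$\Big|\sum_{j\in J}(y_j-y_j^{(i)})\Big|\preceq|J|V\rho^{-1-s}+|J|^{1/2}\sigma/\rho.\tag{12}$$

Let $z_i=(\Pi y^{(i)})_i$. The substitution $Z_{i+l}\mapsto-Z_{i-l}$ changes the sign of $z_i-p_i$. Therefore $E_Xz_i=p_i$.

Let $[a,b]$ and $[a',b']$ be the blocks containing $i$ for $y$ and $y^{(i)}$ respectively. By (I1) and (11),
$$\overline{(y-y^{(i)})}_{[a',b]}\le\tilde p_i-z_i\le\overline{(y-y^{(i)})}_{[a,b']}.$$
Both intervals have length at least $k_i=1+\min(i-a,b-i)$. Hence (12) gives
$$|\tilde p_i-z_i|\preceq V\rho^{-1-s}+\sigma\rho^{-1}k_i^{-1/2}.$$
Summing block by block gives $\sum_I1/k_i\preceq K_I$. By Jensen's inequality and (8),
$$\sum_I\zeta_i^2\preceq BV^2\rho^{-2-2s}+\sigma^2/\rho\le2\sigma^2\rho^{1-2s}.\tag{13}$$
Thus $|\sum_I\zeta_ih_i/p_i|\preceq\rho^{1/2-s}\|g\|_I$. For $s>1/2$, (6) proves (i).

**Step 7: translation, and proof of (ii).** By decreasing $\alpha$ and $s$ if necessary, assume both are at most $1/2$, still with $\alpha+s>1/2$. The bound (13) no longer suffices. We show that the $\zeta_i$ cancel over long ranges.

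Define the *gap* of a data vector at $i$ as its partial sum at $i$ minus the value at $i$ of the greatest convex minorant of its partial sums. The expected gap of $y$ is $\Gamma_i=-\sum_{j\le i}\zeta_j$.

The gap is determined by the data in the block containing $i$. It is unchanged when a constant is added to the data. It changes by at most $2\delta$ when the partial sums change by at most $\delta$. In particular, on a given piece, the expected gap of $y^{(i)}$ at $i$ is a function $\Psi(q_i,\sigma_i)$ of these two parameters alone.

Put $H=\sigma\sqrt{B/\rho}=BV/\rho^2$. By (I3), (11) and (12),
$$|\Gamma_i-\Psi(q_i,\sigma_i)|\preceq H\rho^{-s}.$$
Building two linear models from the same normal variables and using (5) gives
$$|\Psi(q_i,\sigma_i)-\Psi(q_j,\sigma_j)|\le C\Big(\frac{N^2}n|q_i-q_j|+\sqrt N|\sigma_i-\sigma_j|\Big)\preceq H\Big(\frac{|i-j|}B\Big)^s.$$
So the increment of $\Gamma$ across $l\ge1$ consecutive cells is $\preceq H(l/\rho)^s$.

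Choose $\alpha'\in(1-\alpha,\,1/2+s)$, so that $s<\alpha'<1$. Let $\Gamma^\circ$ be $\Gamma$ restricted to the cell boundaries. Since $l^{s/\alpha'}\le l$ and there are at most $C\rho$ cells,
$$[\Gamma^\circ]_{\alpha'}\preceq H\rho^{\alpha'-s}.$$

On $I$, the sequence $\phi_i=h_i/p_i$ satisfies $\|\phi\|_\infty+[\phi]_\alpha\le C/p$, where constants now depend on $h$. Let $\phi^\circ$ be constant on each cell and equal to the first value of $\phi$ there. Young's inequality gives
$$\Big|\sum_I\zeta_i\phi_i^\circ\Big|\preceq H\rho^{\alpha'-s}/p\le\sqrt{B/p}\;\rho^{\alpha'-s-1/2}.$$
Hölder's inequality gives
$$\|\phi-\phi^\circ\|_I^2\le m\sum_J(\operatorname{osc}_J\phi)^2\le CB\rho^{-2\alpha}/p^2.$$
By (13), it follows that
$$\Big|\sum_I\zeta_i(\phi_i-\phi_i^\circ)\Big|\preceq\sqrt{B/p}\;\rho^{1/2-s-\alpha}.$$
Both exponents of $\rho$ are negative. Since $p_j\asymp p$ on $I^*$,
$$\sqrt{B/p}\le C\Lambda_I\Big(n^{-1}\sum_jp_j^{-r/2}\Big)^{1/r},$$
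and the last factor is $O_P(1)$. Now (6) proves (ii). ∎

*Proof of Theorem 1(b) and (c).* Let $r=2+2\epsilon$, so that $\mu/\sqrt\pi\in L^r$. Given $\delta>0$, there is a step function $f$ with finitely many jumps such that $\|(\mu-f)/\sqrt\pi\|_{L^r}\le\delta$. To find it, first restrict $\mu$ to a half-line $\{\pi>c\}$ with $c$ small, and then approximate it there.

By Section 4, $R_n(f)=o_P(1)$. By Proposition 7(ii) in case (b), or 7(i) in case (c), $\mathcal B_n(\mu-f)=o_P(1)$. Hence (3) gives $\limsup_nP(|R_n(\mu)|>2t)\le C\delta/t$. Let $\delta\to0$, and apply (2) and Lemma 5. ∎

## 6. Proof of Theorem 2

We add oscillations to $\pi$ that are too fine for the isotonic fit to follow. The lower bound in [6] is a pointwise Gaussian analogue.

Fix $\kappa$ with $1/3<\kappa<1/\{2(1+s+\alpha)\}$. Fix also a smooth function $\chi\ge0$, not identically zero, supported in $[1/4,3/4]$.

**One oscillation.** Let $\pi_0$ be smooth, fix $\epsilon>0$, and put
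$$t=n^{-\kappa},\quad\delta=\epsilon t^{1+s},\quad\pi_n(x)=\pi_0(x)+\delta\sin(x/t),\quad h_n(x)=\chi(x)\sin(x/t).$$
Suppose $\pi_0$ and $\pi_n$ satisfy the bounds in Theorem 2. We claim that, under $\pi_n$,
$$t^\alpha R_n(h_n)\to\infty\quad\text{in probability}.\tag{14}$$

Here $\pi_0$ satisfies (R$_1$), and the $\pi_n$ satisfy (R$_s$) with a common $L$. Use the same design and the same normals $Z_i$ for both models. Unprimed symbols refer to $\pi_0$ and primed symbols to $\pi_n$. Put $\phi_i=h_n(X_i)/p_i'$.

On (4), the support of $\phi$ lies in a bounded number of pieces. These have $\rho\asymp n^{1/3}$ in both models, so they are thick. Apply (3) and (9) to $(\pi_n,h_n)$, and Proposition 7(i) to $(\pi_0,h_n\pi_0/\pi_n)$. Subtracting gives
$$R_n(h_n)=n^{-1/2}\sum_i(p_i'-p_i)\phi_i-n^{-1/2}\sum_iE_X(\tilde p_i'-\tilde p_i)\phi_i+O_P(1).$$
The first term equals $\delta n^{-1/2}\sum_i\chi(X_i)\sin^2(X_i/t)/p_i'$. It is at least $c\delta\sqrt n$ with probability tending to one.

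For the second term, note that $|\int_0^x\sin(u/t)\,du|\le2t$. The maximal inequality for bounded VC classes gives
$$\max_k\Big|\sum_{i\le k}\sin(X_i/t)\Big|\le2nt+O_P(\sqrt n).$$
The partial sums of $(\sigma_i'-\sigma_i)Z_i$ are $\preceq\delta\sqrt n$ with overwhelming probability. Since $\kappa<1/2$, the partial sums of $y'-y$ are therefore at most $C\delta nt$, with overwhelming probability, on a set of designs of probability tending to one.

By (1) and (8), the second term is then $\preceq\delta\sqrt n\,tn^{1/3}$. This is $o(\delta\sqrt n)$ because $\kappa>1/3$. Finally, $t^\alpha\delta\sqrt n\to\infty$ by the choice of $\kappa$. This proves (14).

**A single law.** Start from $\pi^{(0)}(x)=1/4+x/2$, $\mu^{(0)}=0$ and $n_0=1$. With $\epsilon_k=2^{-k}/20$ and $t_k=n_k^{-\kappa}$, define
$$\pi^{(k)}=\pi^{(k-1)}+\epsilon_kt_k^{1+s}\sin(x/t_k),\qquad\mu^{(k)}=\mu^{(k-1)}+\epsilon_kt_k^\alpha\chi(x)\sin(x/t_k).$$
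For any choice of the $n_k$, these sequences converge in $C^{1+s}$ and $C^\alpha$ respectively. All the $\pi^{(k)}$, and their limit, satisfy the stated bounds.

By Lemma 6 and the inequalities of Lépingle and Young, $R_n(\mu^{(k-1)})=O_P(1)$ uniformly over increasing $\pi\ge0.2$. Also $\sqrt n(\mathbb P_n-P)\mu^{(k)}$ has bounded variance. So by (14) we can choose $n_k>n_{k-1}$ large enough that $t_k^\alpha\le n_{k-1}^{-2}$ and, under $(\pi^{(k)},\mu^{(k)})$ at sample size $n_k$,
$$P(\sqrt{n_k}\,|\hat\theta-\theta|>k)\ge1-1/k.$$

The limits $(\pi,\mu)$ are uniformly within $n_k^{-2}$ of $(\pi^{(k)},\mu^{(k)})$. The two treatment vectors can therefore be coupled to agree with probability at least $1-1/n_k$. When they agree, the two values of $\hat\theta-\theta$ differ by at most $2n_k^{-2}$, because the weights have average at most 1. ∎

## 7. Proof of Theorem 3

Let $n$ now denote the size of the evaluation half, and put $\|f\|_*=(E\pi|f|^k)^{1/k}$. By (M3) there is $r>2$ with $r/k+r/(ka)+r/(2a)\le1$. Hölder's inequality then gives, uniformly in $\gamma$,
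$$\|f/\sqrt{\pi_\gamma}\|_{L^r}\le C\|f\|_*.\tag{15}$$
Taking $f=\sqrt{1+v}$ shows that the variables $(1+v)/\pi_\gamma$ are uniformly integrable.

The harmonic weights satisfy Stone's conditions. Applying his theorem to the treated population gives $\|\hat\mu-\mu\|_*=o_P(1)$. By conditioning on the training half, it suffices to treat arbitrary deterministic sequences
$$\gamma=\gamma_n=\beta+O(n^{-1/2}),\qquad\|\mu_n-\mu\|_*\to0$$
in place of $\hat\beta$ and $\hat\mu$. Let $T_n$ be the resulting half-sample estimator. Then
$$T_n=\mathbb P_n\{\mu+W(Y-\mu)\}+n^{-1/2}R_n(\mu-\mu_n).$$

We now change measure, as Abadie and Imbens do in [2]. Let $P_\gamma$ be the law obtained by replacing the propensity score with $\pi_\gamma$. Under $P_\gamma$, the units are sorted by their true propensity score. Proposition 7 and (15) give $R_n(\mu-\mu_n)\to0$ in $P_\gamma^n$-probability. By Lemma 5,
$$T_n=\mathbb P_n\{\mu+D(Y-\mu)/\pi_\gamma\}+o_{P_\gamma}(n^{-1/2}).\tag{16}$$

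The left side of (M2) is $\chi^2(P\,\|\,P_\gamma)$. By Cauchy–Schwarz, every event $A$ satisfies
$$P^n(A)^2\le(1+C/n)^nP_\gamma^n(A).$$
So $P^n$ is contiguous to $P_\gamma^n$, and (16) also holds under $P$.

It remains to replace $\pi_\gamma$ by $\pi$ in (16). By conditioning on all $(X_i,D_i)$, it is enough to show that
$$\mathbb P_n\,Dv(\pi_\gamma^{-1}-\pi^{-1})^2=o_P(1).$$
By (M2) there are $\delta_n\to0$ such that $A_n=\{|\pi/\pi_\gamma-1|>\delta_n\}$ has probability tending to zero. The displayed average is at most
$$\delta_n^2\,\mathbb P_n\frac{Dv}{\pi^2}+\mathbb P_n\frac{1_{A_n}Dv}{\pi^2}+\mathbb P_n\frac{1_{A_n}Dv}{\pi_\gamma^2}.$$
By uniform integrability, the first two terms have $P$-mean tending to zero and the third has $P_\gamma$-mean tending to zero. By contiguity, all three are $o_P(1)$.

Thus $T_n=\theta+\mathbb P_n\psi+o_P(n^{-1/2})$. Averaging the two halves proves efficiency.

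**The examples.** Let $f$ and $F$ be the density and distribution function of $\gamma^\top X$. Then $Q=G\circ F^{-1}$. So (R$_1$) follows if $G'/f$ is bounded below at the median and
$$\frac{\min(F,1-F)}f\Big(\Big|\frac{G''}{G'}\Big|+\Big|\frac{f'}f\Big|\Big)\le C\quad\text{almost everywhere},\tag{17}$$
with $\log f$ locally Lipschitz. The condition at the median is immediate in both examples.

In (E2), $G''/G'$ is bounded, and (17) follows from Mills' inequality. Conditions (M2) and (M3) follow from $|\pi_\gamma-\pi|\le C|\gamma-\beta||X|$ and $1/\{\pi_\gamma(1-\pi_\gamma)\}\le Ce^{C|X|}$.

In (E1), conditions (M2) and (M3) are immediate. Let $[z_-,z_+]$ be the range of $\gamma^\top X$. For $z_-<z\le z'<z_+$, put $t=(z_+-z')/(z_+-z)$. Contract the body by the factor $t$ towards one of its points with index $z_+$. This maps the section at $z$ into the section at $z'$ and moves points by $O(1-t)$. Since the log-density of $X$ is Lipschitz,
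$$f(z')\ge t^{d-1}e^{-C(1-t)}f(z).$$
The symmetric inequality holds towards $z_-$.

Let $\Delta(z)$ be the distance from $z$ to $\{z_-,z_+\}$. The two inequalities show that $\log f$ is locally Lipschitz, with $|f'/f|\le C/\Delta$. Applied with $t\ge1/2$, they also give $\min(F,1-F)\le C\Delta f$. This proves (17), uniformly for $\gamma$ near $\beta$. ∎

A tuning-free root-$n$ estimator $\hat\beta$ is provided, under its own regularity conditions, by the simple score estimator of [3] that is used in [12].
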